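\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}

\title[Order four: rationality]{Rationality of the moduli spaces of K3 surfaces\\ with a symmetry of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every moduli space of complex K3 surfaces with a non-symplectic automorphism of order four is rational. There are $79$ such spaces for purely non-symplectic automorphisms and $5$ for automorphisms with symplectic square. The proof classifies all the deformation classes by hand, through canonical equations or Gaussian lattices according to the fixed locus of the square.
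\end{abstract}

\maketitle

\section*{Introduction}
Let $\sigma$ be an automorphism of order four of a complex K3 surface $X$ which does not preserve the holomorphic two-form $\omega$. After replacing $\sigma$ with its inverse if necessary, either $\sigma^*\omega=i\omega$ and $\sigma$ is called purely non-symplectic, or $\sigma^*\omega=-\omega$ and $\sigma^2$ is symplectic. Artebani and Sarti \cite{AS} classified the fixed loci of purely non-symplectic automorphisms which fix a curve of positive genus, or which fix a curve while their square fixes rational curves only. For most of the other cases they gave lists of possibilities. Brandhorst and Hofmann \cite{BH} later classified all finite non-symplectic group actions up to deformation with the help of a computer. In particular they found $79$ purely non-symplectic classes of order four and computed their fixed loci.

Each class has an irreducible moduli space, and we determine its birational type. Ma \cite{Ma} proved the rationality of $73$ of the $75$ moduli spaces for order two. Ma, Ohashi and Taki \cite{MOT} proved it for $22$ of the $24$ spaces for order three, and expected similar results for other orders. For order four we only know of individual cases, notably Kond\=o's families \cite{K2,K3}, which are birational to the moduli spaces of all curves and of hyperelliptic curves of genus three.

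We denote by $m$ the dimension of the $i$-eigenspace of $\sigma^*$ in $H^2(X,\IC)$, by $g$ the highest genus of a curve fixed by $\sigma^2$ and by $n$ the number of isolated fixed points of $\sigma$. Our main result is the following.

\begin{theorem}\label{main}
The moduli space of every deformation class of K3 surfaces with a purely non-symplectic automorphism of order four is rational. The $79$ classes are distributed as follows according to $g$ and to the dimension $m-1$ of the moduli space:
$$
\begin{array}{c|cccccccccc|c}
m-1&0&1&2&3&4&5&6&7&8&9&\text{total}\\ \hline
g=0&3&5&3&2&1&&&&&&14\\
g=1&&5&4&7&4&3&&&&&23\\
g>1&&2&2&5&6&13&6&4&2&2&42
\end{array}
$$
The classes with $g\geq1$ correspond to the normal forms in Tables \ref{t1}, \ref{t2} and \ref{t3}, and those with $g=0$ to the root lattices in Table \ref{t4}.
\end{theorem}

This is the union of Theorems \ref{g1}, \ref{g23}, \ref{g4} and \ref{g0}. The remaining non-symplectic automorphisms are covered by the next result, proved in section \ref{points}.

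\begin{theorem}\label{main2}
There are five deformation classes of K3 surfaces with a non-symplectic automorphism of order four whose square is symplectic, one for each $n\in\{0,2,4,6,8\}$. Their moduli spaces are rational, of dimension $6-n/2$.
\end{theorem}

The classification up to deformation is contained in the work of Brandhorst and Hofmann. What we add is the rationality, together with a description of the classes which is independent of their computations. The use of canonical models and invariant theory follows \cite{Ma,MOT}, and Lemma \ref{mmp} is a simple case of Nakayama's method \cite{Na}. When $\sigma^2$ fixes no curve of positive genus, we compare the arithmetic group with that of another family. This idea is due to Kond\=o \cite{K1} and was developed in \cite{DK2,Ma}. In three cases it only exhibits the moduli space as a cover of a known one, and we identify the cover by its monodromy.

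The paper is organized as follows. Section \ref{prel} contains general facts on fixed loci, moduli spaces and rationality. Sections \ref{ell}, \ref{low} and \ref{high} treat the cases $g=1$, $g\in\{2,3\}$ and $g>3$. Section \ref{gauss} is about Gaussian lattices. It is applied to the case $g=0$ in section \ref{rat} and to symplectic squares in section \ref{points}.

\section{The fixed locus and the moduli spaces}\label{prel}
A \emph{pair} is $(X,\sigma)$ as above, with $\sigma^*\omega=i\omega$ or $\sigma^*\omega=-\omega$. We put $\tau=\sigma^2$ and use the same letters for the actions on $L=H^2(X,\IZ)$. Let
$$L_\pm=\ker(\sigma\mp1),\qquad S=\ker(\tau-1),\qquad T=\ker(\tau+1).$$
The ranks of $L_+,L_-,T$ are $r,l,2m$. Root lattices are negative definite, and $A_M=M^\vee/M$. Quotients by algebraic groups are taken up to birational equivalence.

\begin{theorem}[{\cite{N2}, see also \cite[\S4.1]{Ma}}]\label{inv}
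Let $\tau$ be any non-symplectic involution of a K3 surface, and let $\rho$ be the rank of $S$. Then $A_S\cong(\IZ/2)^d$. The fixed locus is either empty with $(\rho,d)=(10,10)$, or two elliptic curves with $(\rho,d)=(10,8)$, or the disjoint union of a curve $C$ of genus $g$ and $j$ rational curves with
$$2g=22-\rho-d,\qquad 2j=\rho-d.$$
The involutions with a given lattice $T$ have an irreducible moduli space, which is open in the quotient of the period domain of $T$ by $\rO(T)$.
\end{theorem}

For a pair, the last case gives $2m=11+g-j$.

\begin{pro}[{\cite[Propositions 1, 2 and Lemmas 2, 3]{AS}}]\label{as}
If $\sigma$ is purely non-symplectic and $\alpha$ is the sum of $1-g(E)$ over the curves $E\subset\Fix(\sigma)$, then
$$n=2\alpha+4,\qquad r-l=4\alpha+2,\qquad l+m=10-2\alpha.$$
Moreover $S$ is generated by the pull-back of $\Pic(X/\tau)$ and the curves fixed by $\tau$, and $x\cdot\sigma x$ is even for $x\in S$. If $\tau$ is symplectic, then it has $8$ fixed points, $r+l=14$ and $n=2+r-l$.
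\end{pro}

For comparison with \cite{AS}, the tables record the number $k$ of rational curves fixed by $\sigma$ and the number $a$ of pairs of curves in $\Fix(\tau)$ exchanged by $\sigma$. These are read off from the models and play no role in the proofs.

We recall what the Torelli theorem and the surjectivity of the period map give (see \cite[\S11]{DK}, \cite[\S3]{BH}). Deformation classes of pairs correspond to conjugacy classes of order four isometries of $L$ such that $L_+$ is hyperbolic and one of $L_-$, $T$ is negative definite without $(-2)$-vectors. The definite lattice is $L_-$ if $\sigma^*\omega=i\omega$, and the period domain $\cD$ is then the ball of dimension $m-1$ in the projectivized $i$-eigenspace. It is $T$ if $\sigma^*\omega=-\omega$, and $\cD$ is then the period domain of $L_-$. The moduli space is a dense open subset of $\cD/\Gamma$, where $\Gamma$ is the image of the centralizer of $\sigma$ in $\rO(L)$.

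We call a purely non-symplectic pair \emph{generic} if $\Pic(X)=S$. This holds for the very general pair of each class, and it implies that $\tau$ preserves every $(-2)$-curve.

\begin{remark}\label{nf}
For $g\ge1$ we will attach to each pair, by an algebraic construction, a normal form which determines it and is unique up to a group. We will show that generic pairs fall into finitely many irreducible families $P$, with groups $G$, that the general member of each $P$ comes from a pair, and that $\dim P/G=m-1$.

It follows that the families are in bijection with the classes, and that $P/G$ is birational to the moduli space. Indeed, a dense open subset of each moduli space injects into some $P/G$ of the same dimension. Conversely, the general points of $P/G$ come from countably many moduli spaces of dimension $m-1$, so one of these dominates $P/G$. It is unique because the normal form determines the pair.
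\end{remark}

\begin{lemma}\label{crit}
The quotient of an affine space $V$ by an algebraic group $G$ is rational in the following cases:
\begin{itemize}
\item[(i)] $G$ acts by maps $x_\nu\mapsto c_\nu x_\nu+p_\nu(x_1,\dots,x_{\nu-1})$ with $p_\nu$ polynomial, for instance $G$ is connected solvable and acts by affine maps;
\item[(ii)] $G\subset\mathrm{GL}(V)$ has a diagonalizable subgroup $A$ of index two.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is Miyata's theorem \cite{Mi}. For (ii) let $\gamma\in G\setminus A$. Since $\gamma^2\in A$, there is a basis of eigenvectors of $A$ which $\gamma$ permutes up to scalars. The $A$-invariant Laurent monomials form a lattice with involution and generate $\IC(V)^A$. Such a lattice is a direct sum of trivial, sign and regular representations. Thus $\IC(V)^A$ has independent generators on which $\gamma$ acts by $z\mapsto\pm z$, by $z\mapsto c^2/z$ or by exchanging two of them. In the second case we replace $z$ with $(z-c)/(z+c)$. The involution is now linear, and (i) applies.
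\end{proof}

\begin{lemma}\label{smith}
(a) If $\tau$ is a non-symplectic involution with fixed points, there is an isomorphism $T/2T^\vee\cong H^1(\Fix(\tau),\IF_2)$ compatible with all diffeomorphisms commuting with $\tau$.

(b) Let $(X,\sigma)$ be a pair such that $\Fix(\tau)$ is finite or a union of rational curves. Then $H^1(\langle\sigma\rangle,L)$ is trivial if $\sigma$ has a fixed point, and has order $4$ otherwise.
\end{lemma}
\begin{proof}
This is standard Smith theory. Let $G$ be $\langle\tau\rangle$ or $\langle\sigma\rangle$, and let $F=\Fix(\tau)$. The action is free outside $F$, so $H^p_G(X)=H^p_G(F)$ for $p>4$, with integer coefficients. The spectral sequence $H^p(G,H^q(X))\Rightarrow H_G^{p+q}(X)$ has only the rows $q=0,2,4$. For large odd $p$ it identifies $H^{p+2}_G(F)$ with the middle homology of
$$H^{p-3}(G,\IZ)\xrightarrow{d'}H^p(G,L)\xrightarrow{d''}H^{p+3}(G,\IZ).$$
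Here $\ker d'$ is the image of $H^{p+1}_G(X)$ under integration over $X$, and the image of $d''$ is the kernel of the pull-back to $H_G^{p+3}(F)$. Both $d'$ and $d''$ vanish if $G$ has a fixed point. In case (a) we have $H^p(G,L)=T/(1-\tau)L=T/2T^\vee$ and $H_G^{p+2}(F)=H^1(F,\IF_2)$.

In case (b) the set $F$ has an equivariant decomposition into complex cells, so $H^{p+2}_G(F)=0$. Suppose that $\sigma$ has no fixed point. Then $F$ consists of four orbits with stabilizer $\langle\tau\rangle$, and its equivariant cohomology in large even degree is $(\IZ/2)^4$. The pull-back is given by the restriction $\IZ/4\to\IZ/2$, which is onto. The image of integration is killed by $2$ and contains the image of the corestriction $\IZ/2\to\IZ/4$, which is injective. Hence $d'$ and $d''$ both have image of order two.
\end{proof}

\section{$\Fix(\sigma^2)$ contains an elliptic curve}\label{ell}
In this section and in the next two $\sigma$ is purely non-symplectic. Suppose that $\tau$ fixes an elliptic curve $C$. The fibration $X\to\IP^1$ defined by $|C|$ is canonical, hence $\sigma$-invariant. Since $\tau$ acts as $-1$ on the normal bundle of $C$, the action of $\sigma$ on the base has order four. Choose a coordinate $t$ with $\sigma^*t=it$; it is unique up to a scalar. Put $s=t^4$. The generic fiber descends to a genus one curve $Z$ over $\IC(s)$, which determines the pair. Let $J$ be the Jacobian of $Z$, let $J_0,J_\infty$ be its fibers over $s=0,\infty$, and let $\mu$ be the multiplicity of the fiber of $Z$ over $s=0$.

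\begin{theorem}\label{g1}
There are $23$ classes with $g=1$. Each choice of $(J_0,J_\infty,\mu)$ in Table \ref{t1} gives one class, except for $({\rm I}_0,{\rm I}_4^*,2)$, which gives two. All the moduli spaces are rational.
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{ccc|cc|c}
J_0&J_\infty&\mu&m&(k,a)&\text{classes}\\ \hline
{\rm I}_0&{\rm I}_0^*&1,2,4&6&(0,0)&3\\
{\rm I}_0&{\rm I}_\nu^*&1,2&6-\nu&(0,\nu-1)&9\\
{\rm I}_0&{\rm IV}^*&1,2&4&(1,0)&2\\
{\rm I}_\nu&{\rm I}_0^*&1&6-\nu&(\nu,0)&4\\
{\rm I}_\nu&{\rm I}_0^*&2&6-\nu&(0,\nu)&4\\
{\rm II}&{\rm I}_0^*&1&4&(1,1)&1
\end{array}
$$
\caption{The case $g=1$, with $1\le\nu\le4$}\label{t1}
\end{table}

\begin{proof}
The Jacobian fibration of $X$ is a K3 surface, and $\sigma$ acts on its minimal Weierstrass model as $(x,y,t)\mapsto(\lambda^2x,\lambda^3y,it)$. The form $\omega$ corresponds to $dt\wedge dx/y$, so $\lambda=1$. Hence $J$ is the rational elliptic surface
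$$y^2=F(x,s,1),\qquad F=x^3+f_1(s,z)x^2+f_2(s,z)x+f_3(s,z),$$
where $f_\nu$ is a form of degree $\nu$. The monic cubic $F$ is unique up to the substitutions $x\mapsto\lambda x+\alpha s+\beta z$, $s\mapsto\gamma s$, which form a connected solvable group of dimension $4$.

Since the equation stays minimal after putting $s=t^4$, it has a fiber of type ${\rm I}_\nu$ or ${\rm II}$ at $s=0$. By Tate's algorithm we can assume
\begin{equation}\label{tate}
s^{\lceil\nu/2\rceil}\mid f_2,\ \ s^\nu\mid f_3\quad\text{for }{\rm I}_\nu,\qquad\qquad s\mid f_1,f_2,f_3\quad\text{for }{\rm II}.
\end{equation}
Indeed a linear shift of $x$ achieves this for $\nu\le4$. The conditions for $\nu=4$ give $f_3=0$ and $f_2=cs^2$ with $c\neq0$, so $\nu>4$ does not occur. The family \eqref{tate} has $9-4$, $7-3$, $6-3$, $4-2$, $3-2$ moduli for $\nu=0,\dots,4$, and $6-3$ moduli for type ${\rm II}$. The same discussion applies to $y^2=F(x,1,z)$ at $z=0$. As $J$ is its quadratic twist there, $J_\infty$ has type ${\rm I}_\nu^*$ or ${\rm IV}^*$ respectively.

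We now use Ogg--Shafarevich theory \cite[Chapter V]{CD}. Torsors under $J$ are classified by arbitrary finite collections of local invariants. A local invariant is a torsion point of the fiber if the fiber is smooth, an element of $\IQ/\IZ$ if it is multiplicative, and zero otherwise. Its order is the multiplicity of the fiber of the torsor. Since $X$ has no multiple fibers, $Z$ is given by a single invariant $\xi$ at $s=0$, of order $\mu\mid4$. Conversely, any such $(F,\xi)$ gives after base change a fibration without multiple fibers whose Jacobian is a K3 surface, hence a pair. The normal form is $(F,\pm\xi)$.

If $\mu=4$, then $\langle\sigma\rangle$ acts freely near the fiber $t=0$. When $J_0={\rm I}_\nu$ with $\nu>0$, this fiber is a cycle rotated by $\tau$, so the pair is not generic. Over $\infty$, and over $0$ if $\mu\le2$, the surface $X$ is birationally a double cover branched along a fiber of type ${\rm I}_{2\nu}$ or ${\rm IV}$. Its own fiber is then a smooth curve fixed by $\tau$, or has type ${\rm I}_{4\nu}$ with $2\nu$ components fixed by $\tau$, or type ${\rm IV}^*$ with $4$ such components. Thus $g=1$ if and only if either $J_\infty={\rm I}_0^*$, or $J_0={\rm I}_0$ and $\mu\le2$. This gives the table, and by Theorem \ref{inv} the number of moduli is always $m-1$.

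If $\mu=1$ or $J_0$ is singular, then $\xi$ is determined by $\mu$ and Lemma \ref{crit}(i) applies to \eqref{tate}. If $J_0={\rm I}_0$ and $\mu=2$, then $\xi$ is a root $x_0$ of $F(x,0,1)$. Unless $J_\infty={\rm I}_4^*$, the coefficient of $z^3$ in $F$ is a free parameter. We replace it with $x_0$ and apply Lemma \ref{crit}(i). For ${\rm I}_4^*$ we have $F=x(x^2+f_1x+cz^2)$. Either $x_0=0$ or we can eliminate $c$, which gives two rational curves of moduli.

Finally let $\mu=4$, and move $2\xi$ to $x=0$, so that $f_3(0,1)=0$. By the duplication formula $\pm\xi$ is given by a square root $x_0$ of $f_2(0,1)$. We take $x_0$ as a parameter in place of $f_2(0,1)$, and Lemma \ref{crit}(i) applies again.
\end{proof}

\section{$\Fix(\sigma^2)$ contains a curve of genus two or three}\label{low}
We use the model $\bar X=\mathrm{Proj}\bigoplus_\nu H^0(X,\nu C)$, which has only rational double points. By \cite{SD} it is a double plane branched along a sextic if $g=2$. If $g=3$, it is a quartic or, when $C$ is hyperelliptic, a double quadric branched along a quartic section. We linearize the action so that it induces the natural one on the canonical ring of $C$. Then $\tau$ changes the sign of the equation $x_0$ of $C$, and the other generators can be chosen $\tau$-invariant. For a generic pair, $\bar X$ is singular at most at the points of $\bar X\setminus C$ fixed by $\tau$, which lie over $p=(1:0:\dots:0)$. Subscripts of forms denote degrees.

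\begin{lemma}\label{sextic}
Let $\tau$ be a non-symplectic involution with $g=2$, and write $\bar X$ as
$$w^2=f_0x_0^6+f_2x_0^4+f_4x_0^2+f_6,\qquad f_\nu\in\IC[x_1,x_2].$$
If $f_0\ne0$, then $j=0$. If $f_0=0$, then $j=1$ when $f_2$ has rank two, and $j=2$ when $f_2=\alpha^2x_1^2\neq0$ and $x_1\nmid f_4$. In all other cases the equation can be written as
\begin{equation}\label{sq}
w^2=(\alpha x_0^2x_1+b_3)^2+x_1^ec_{6-e},\qquad \alpha\neq0,\quad x_1\nmid c_{6-e}.
\end{equation}
Then $j=3+e$, unless $x_1\mid b_3$ and $e>0$, in which case $e=1$ and $j=5$.
\end{lemma}
\begin{proof}
If $f_0\ne0$, then $\tau$ exchanges the two points over $p$. If $f_0=0$, then $f_2\ne0$ because the singularity over $p$ is a rational double point. It has the form $uv=z^{2j}$, with $\tau=-1$ fixing $j$ of the $2j-1$ exceptional curves. The cases $j=1,2$ are clear. In \eqref{sq}, if $x_1\nmid b_3$, then $x_1$ has order three in $x_2$ along the curve $\alpha x_1+b_3=0$, so $2j=6+2e$. If $x_1\mid b_3$, then $e\le1$ since $f_6$ is square-free, and $2j=6$ or $10$.
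\end{proof}

\begin{theorem}\label{g23}
There are $15$ classes with $g=2$ and $9$ with $g=3$, given in Table \ref{t2}. All the moduli spaces are rational.
\end{theorem}

A row with two values of $(k,a)$ stands for two classes, with $\eta=1$ and $\eta=-1$ in the notation of the proof. A star means that $\sigma$ fixes $C$.

\begin{table}[ht]
\small
$$
\begin{array}{cc|l|cc|l}
g&\epsilon&\text{equation}&j&m&(k,a)\\ \hline
2&+&w^2=\alpha x_0^4x_1x_2+f_6&1&6&(0,0)^*,\ (1,0)\\
&+&w^2=\alpha x_0^4x_1^2+f_6&3&5&(0,1)^*,\ (2,0)\\
&+&w^2=\alpha x_0^4x_1^2+x_1f_5&5&4&(0,2)^*,\ (3,0)\\
&-&w^2=f_2x_0^4+f_4x_0^2+f_6&1&6&(0,0)\\
&-&\eqref{sq},\ e=0,2,4,6&3+e&5-\frac e2&(0,1+\frac e2),\ (1+\frac e2,0)\\[2pt] \hline
3&+&x_0^4+f_4=0&0&7&(0,0)^*\\
&-&\alpha x_0^4+\beta x_0^2x_1x_3+f_4=0&0&7&(0,0)\\
&-&\beta x_0^2x_1x_3+f_4=0,\ e=0,2,4&2+e&6-\frac e2&(1+\frac e2,0)\\
&+&w^2=x_0^4+f_8&2&6&(0,1)^*,\ (2,0)\\
&-&w^2=\alpha x_0^4+f_4x_0^2+f_8&2&6&(0,1),\ (0,0)
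\end{array}
$$
\caption{The cases $g=2,3$}\label{t2}
\end{table}

\begin{proof}
The automorphism $\sigma$ multiplies $x_0$ by $\zeta=\pm i$ and suitable other generators by $\pm1$. The sign of $\zeta$ is determined by $\sigma^*\omega=i\omega$. We are free to change the sign of all generators of odd degree.

\emph{Genus two.} We have $\sigma=(\zeta x_0,x_1,\epsilon x_2,\eta w)$ with $\epsilon,\eta=\pm1$. The equation is invariant, so $f_0=0$. If $\epsilon=1$, then $f_4=0$ and Lemma \ref{sextic} gives the first three rows. If $\epsilon=-1$, then $f_2,f_6$ are even and $f_4$ is odd in $x_2$, so $x_1x_2\mid f_4$. Exchanging $x_1$ and $x_2$ changes the sign of $\eta$. We use this to get $\eta=1$ if $f_2$ has rank two, and $f_2=\alpha^2x_1^2$ otherwise. The latter case gives \eqref{sq} with $b_3$ odd, $c_{6-e}$ even in $x_2$ and $e$ even. The coordinate changes preserving the normal form are covered by Lemma \ref{crit}(ii) in the first row. They are triangular in the next two rows and diagonal in the others.

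\emph{Quartics.} The equation is $\alpha x_0^4+f_2x_0^2+f_4=0$ and $\sigma=(\zeta x_0,x_1,x_2,\epsilon x_3)$. The form $f_4$ is irreducible, hence invariant, so $f_2$ is anti-invariant. For $\epsilon=1$ we obtain the moduli space of plane quartics, which is rational by \cite{Ka2}. For $\epsilon=-1$ we can assume $f_2=\beta x_1x_3$, and the remaining group is triangular. If $\alpha\ne0$, then $p\notin\bar X$. If $\alpha=0$, then $X$ is birationally the double plane branched along $x_1x_3f_4$. Let $e\in\{0,2,4\}$ be the order of $f_4(0,1,x_3)$ at $x_3=0$. At $x_1=x_3=0$ the branch curve has a singularity $A_1$, $D_6$ or $D_{10}$ respectively. Over a point $D_{2\nu}$ the involution $\tau$ fixes $\nu-1$ curves, so $j=2+e$. These are linear conditions on $f_4$, and Lemma \ref{crit}(i) applies.

\emph{Double quadrics.} The quadric is $q(x_1,x_2,x_3)+\gamma x_0^2$ with $q$ irreducible, hence invariant. Thus $\gamma=0$ and $\bar X\subset\IP(2,1,1,4)$ has equation
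$$w^2=\alpha x_0^4+f_4(t_0,t_1)x_0^2+f_8(t_0,t_1),\qquad\sigma=(\zeta x_0,t_0,\epsilon t_1,\eta w).$$
We have $\alpha\ne0$, since otherwise the point over $p$ would have embedding dimension four. If $\epsilon=1$, then $f_4=0$ and we obtain the moduli space of binary octics, which is rational by \cite{Ka1}. If $\epsilon=-1$, then $f_4$ is odd and $f_8$ is even in $t_1$. The group is generated by a torus and the exchange of $t_0,t_1$, so Lemma \ref{crit}(ii) applies.

In every row the Jacobian criterion shows that the general member is smooth away from the points over $p$ and has a smooth section $x_0=0$. The number of coefficients minus the dimension of the group is, in the order of the table,
$$8-3,\quad 8-4,\quad 7-4,\quad 8-3,\quad (7-\tfrac e2)-3,$$
$$15-9,\quad 11-5,\quad (10-\tfrac e2)-5,\quad 9-4,\quad 8-3.$$
This equals $m-1$, and we conclude by Remark \ref{nf}.
\end{proof}

\begin{example}
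The five starred classes are those of \cite[Table 2]{AS}. The two of them with $g=3$ are Kond\=o's families \cite{K2,K3}.
\end{example}

\section{$\Fix(\sigma^2)$ contains a curve of genus $>3$}\label{high}
Let $\iota$ be the involution induced by $\sigma$ on the smooth rational surface $Y=X/\tau$. We also write $C$ for the image of $C$.

\begin{lemma}\label{mmp}
If $g>3$ and $j>0$, there is a canonical birational morphism $Y\to\Sigma$ which maps $C$ isomorphically onto either a quintic in $\Sigma=\IP^2$ or a trisection of $\Sigma=\IF_e$. In particular $\iota$ acts biregularly on $\Sigma$.
\end{lemma}
\begin{proof}
Contract $(-1)$-curves $E$ with $C\cdot E\le1$ as long as possible, obtaining $\Sigma$. The curve $C$ remains smooth and nef. The branch curve becomes a reduced curve $C+D\in|-2K_\Sigma|$. We have $D\ne0$, since otherwise $X$ would be the double cover of $\Sigma$ and $j=0$. Thus $2K_\Sigma+C=-D$ is not nef. By the cone theorem either $\Sigma=\IP^2$ and $\deg C\le5$, or $\Sigma=\IF_e$ and $C\cdot\Phi\le3$ for a fiber $\Phi$.

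Suppose that $C\cdot\Phi=2$, and let $\Delta$ be the section with $\Delta^2=-e$. Adjunction gives $D\sim2\Delta+(e+3-g)\Phi$. Both $D\cdot\Delta$ and $(D-\Delta)\cdot\Delta$ are negative, which is impossible for a reduced curve. So $C$ is a quintic or a trisection. The system $|K_\Sigma+C|$ is the moving part of $|K_Y+C|$. It embeds $\Sigma$, except that it maps $\IF_2$ onto a quadric cone when $g=4$. Hence $\Sigma$ is canonical.
\end{proof}

If $j=0$ we put $\Sigma=Y$ and $D=0$. The triple $(\Sigma,\iota,C+D)$ is our normal form. It determines the pair, since the two lifts of $\iota$ are $\sigma^{\pm1}$. The curve $C+D$ is the polar divisor of $\omega^{\otimes2}$, which is anti-invariant. Therefore:
\begin{equation}\label{odd}
\text{near a fixed point of $\iota$, the curve $C+D$ has an anti-invariant equation.}
\end{equation}
In particular $C+D$ contains every curve fixed by $\iota$. We denote by $F$ an equation of $C$.

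\begin{theorem}\label{g4}
There are $18$ classes with $g>3$, given in Table \ref{t3}. All the moduli spaces are rational.
\end{theorem}

In the table $(t,x)$ are base and fiber coordinates on $\IF_e$, the section $D_0$ is $x=\infty$, and $\Phi_c$ is the fiber $t=c$. The number of moduli is written as $\dim P-\dim G$.

\begin{table}[ht]
\small
$$
\begin{array}{lll|ccc|c|c}
\Sigma&\iota&D&g&j&m&(k,a)&\text{moduli}\\ \hline
\IF_0&(-t,-x)&0&9&0&10&(0,0)&12-3\\
\text{degree }6&\text{see below}&0&7&0&9&(0,0)&9-1\\
\text{degree }4&\text{see below}&0&5&0&8&(0,0)&10-3\\ \hline
\IP^2&\text{reflection}&\text{its axis}&6&1&8&(1,0)&12-5\\
\IF_0&(x,t)&x=t&4&1&7&(1,0)&10-4\\
\IF_0&(-t,-x)&x=t&4&1&7&(0,0)&8-2\\
\IF_0&(-t,-x)&D_0&6&1&8&(0,0)&10-3\\
\IF_2&(-t,-x)&D_0&8&1&9&(0,0)&12-4\\
\IF_4&(-t,-x)&D_0&10&1&10&(0,0)&14-5\\ \hline
\IF_3&(-t,x)&D_0+\Phi_0&7&2&8&(1,0)&12-5\\
\IF_2&(-t,-x)&D_0+\Phi_0&6&3&7&(1,0)&10-4\\
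&&&6&5&6&(2,0)&9-4\\
\IF_1&(-t,x)&D_0+\Phi_0&5&2&7&(1,0)&10-4\\
&&&5&4&6&(2,0)&9-4\\
\IF_0&(-t,-x)&D_0+\Phi_0&4&3&6&(1,0)&8-3\\
&&&4&5&5&(2,0)&7-3\\ \hline
\IF_2&(-t,x)&D_0+\Phi_0+\Phi_\infty&4&3&6&(2,0)&8-3\\
\IF_2&(-t,-x)&D_0+\Phi_1+\Phi_{-1}&4&3&6&(0,1)&7-2
\end{array}
$$
\caption{The case $g>3$}\label{t3}
\end{table}

\begin{proof}
Let the pair be generic. Then $\Sigma$ has no $(-2)$-curve disjoint from $C+D$, and $C$ is not tangent to $D$ at a smooth point of $D$. Indeed either would produce two $(-2)$-curves exchanged by $\tau$.

Assume first $j=0$. Then $Y$ is a del Pezzo surface of degree $g-1=2m-12\in\{4,6,8\}$. Since $n\geq0$, Proposition \ref{as} shows that $\sigma$ does not fix $C$, so $\iota$ fixes no curve. It follows that no $(-1)$-curve is invariant, because the exceptional curve over an isolated fixed point of an involution is fixed pointwise.

\emph{Degree $8$.} We must have $Y=\IF_0$ and $\iota=(-t,-x)$. By \eqref{odd}, $F=\sum c_{u,v}t^ux^v$ with $|u|,|v|\le2$ and $u+v$ odd. We use the torus to get $c_{1,0}=c_{-1,0}$ and $c_{0,1}=c_{0,-1}$. The remaining group is generated by the exchange of $t$ and $x$ and by the diagonalizable group formed by the scalars, $t\mapsto\pm t^{\pm1}$ and $x\mapsto\pm x^{\pm1}$. Lemma \ref{crit}(ii) applies.

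\emph{Degree $6$.} The involution preserves no side of the hexagon of $(-1)$-curves. It cannot exchange two adjacent sides, as it would fix a curve through their intersection. Thus it is conjugate to the inversion of the torus. The form $F$ varies in the space $V$ spanned by the differences $\chi-\chi^{-1}$, for the characters $\chi$ in twice the anticanonical hexagon. The centralizer of $\iota$ has order $48$. It acts as the full group of signed permutations on the three-dimensional summand $V_1\subset V$ given by the vertices of the hexagon, and $\iota$ acts as $-1$ on $V$. By the no-name lemma \cite[\S2]{Ma} the quotient is birational to $\IP(V_1)/\mathfrak S_4\times\IC^6$. This is rational, since unirational surfaces are rational.

\emph{Degree $4$.} Now $Y\subset\IP^4$ is the base locus of a pencil of quadrics. Since no curve is fixed, $\iota=(x_1,x_2,x_3,-y_1,-y_2)$ and no quadric of the pencil is anti-invariant. As $Y$ is smooth, the pencil has no base point on the line $x=0$. So $Y$ is given by $y_1^2=q_1(x)$, $y_2^2=q_2(x)$. By \eqref{odd}, $F$ is bilinear in $x$ and $y$, and for a general member we can take $F=x_1y_1+x_2y_2$. A unique shift of $x_3$ removes the monomial $x_1x_3$ from $q_1$ and $x_2x_3$ from $q_2$. There remain a diagonal group and the exchange of the indices $1,2$, so Lemma \ref{crit}(ii) applies.

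Now assume $j>0$. If $\Sigma=\IP^2$, then $\iota$ is the reflection in the line $D=\{x_3=0\}$ and $F=f_1x_3^4+f_3x_3^2+f_5$. Taking $f_1$ proportional to $x_1$ leaves a triangular group.

If $\Sigma=\IF_0$ and $\iota$ exchanges the rulings, then $C$ has bidegree $(3,3)$, the curve $D$ is the diagonal and $F$ is symmetric. As a representation of $\mathrm{PGL}_2$, the space of such $F$ is the sum of the binary quadrics and sextics. Making the quadric proportional to $x_1x_2$ reduces this case to Lemma \ref{crit}(ii).

In the other cases $\iota$ preserves the ruling, and $D$ is the sum of a section $D_0$ and $\kappa$ fibers. The action on the base is $t\mapsto-t$, since otherwise $\iota$ would fix two sections. From $C^2=3g+6$ and adjunction we get
$$D_0^2=6-g-2\kappa,\qquad D_0\cdot C=10-g-3\kappa\ge0.$$
If $\kappa=0$, then $j=1$, so $g$ is even. The only case with $D_0^2>0$ is therefore $(g,\kappa)=(4,0)$. There $\Sigma\neq\IF_2$, whose negative section would miss $C+D$. So $\Sigma=\IF_0$, $\iota=(-t,-x)$, and we can take $D=\{x=t\}$. The scalars, the maps $(\lambda t,\lambda x)$ and the exchange of $t,x$ generate a subgroup of index two, and Lemma \ref{crit}(ii) applies.

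In all remaining cases $e=-D_0^2$, and we can write $\iota=(-t,\pm x)$ and
$$F=f_0x^3+f_1x^2+f_2x+f_3,\qquad f_\nu\in\IC[t],\quad\deg f_\nu\le D_0\cdot C+\nu e.$$
The fiber $\Phi_0$ is fixed pointwise exactly when $x$ is invariant, and $\Phi_\infty$ exactly when $x/t^e$ is invariant.

\emph{$\kappa=0$.} Here $g=6+e$ with $e=0,2,4$. By \eqref{odd}, $\iota=(-t,-x)$ and $F$ is anti-invariant. The group is generated by a torus, by $t\mapsto1/t$, and by the shifts of $x$ by odd polynomials of degree $\le e$. For $e=4$ we remove the shifts by imposing $f_1=0$. For $e=2$ we make $f_0$ proportional to $t^2+1$, and then $f_1$ proportional to $t^3-t$ by a unique shift. In all three cases Lemma \ref{crit}(ii) applies.

\emph{$\kappa=1$.} Here $g=4+e$ with $e\le3$, and we take $\Phi_0\subset D$. By \eqref{odd}, $\iota=(-t,(-1)^{e+1}x)$ and $F$ is invariant. With $v=1/x$, the curve $C$ has equation $f_0+f_1v+f_2v^2+f_3v^3$ near the node of $D$, and $f_0\neq0$ has degree $\le3-e$.

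For $e$ odd all the $f_\nu$ are even. Either $C$ misses the node, or $e=1$, $f_0(0)=0$ and $C+D$ has a point $D_6$ there. For $e$ even $f_0,f_2$ are odd and $f_1,f_3$ are even. Then $C+D$ has a point $D_4$ if $f_0'(0)f_1(0)\ne0$, and a point $D_8$ if one factor vanishes. The factor $f_0'(0)$ can only vanish for $e=0$, where exchanging $t$ and $v$ exchanges the two factors. This gives seven linear families. For $e=0$ and type $D_4$ the group is a torus extended by this exchange. In the other six it is connected and solvable. Lemma \ref{crit} applies to all of them.

\emph{$\kappa=2$.} Here $g=4$, $e=2$, the coefficient $f_0$ is constant, and we can assume $f_1=0$. If the two fibers are invariant, the branch curve is $tF=0$, so \eqref{odd} forces $F$ and $x$ to be invariant. Otherwise we take the branch curve to be $(t^2-1)F=0$, and $F$ and $x$ are anti-invariant. In both cases the group is generated by a diagonal group and $t\mapsto1/t$, and Lemma \ref{crit}(ii) applies.

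In each of these linear systems the base points are fixed points of $\iota$, and the general $F$ has a non-zero linear term at them. By Bertini's theorem the general $C$ is smooth, and $C+D$ has nodes and the singularity described above only. The last column of the table equals $m-1$, and we conclude by Remark \ref{nf}.
\end{proof}

\section{Gaussian lattices}\label{gauss}
Let $H$ be a unimodular Hermitian lattice over $\IZ[i]$ with form $h$. We write $H(2)$ for $H$ with the form $2\,\mathrm{Re}\,h$, and $\bar H$ for the $\IF_2$-space $H/(1+i)H$ with the reduction of $h$. This reduction is alternating exactly when $H$ is even. An indefinite $H$ is determined by its signature and parity, and there is only one even negative definite $H$ of rank four \cite[\S7]{Al}. Let $H_2$ be the even lattice of signature $(1,1)$. A \emph{frame} of $\bar H$ is an unordered orthonormal basis.

\begin{lemma}\label{onto}
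The map $\rU(H)\to\rO(\bar H)$ is surjective if $H=\langle1\rangle\oplus\langle-1\rangle^{m-1}$ with $m\le5$, if $H=H_2$, or if $H$ is even and negative definite of rank four.
\end{lemma}
\begin{proof}
A vector $\delta$ with $h(\delta,\delta)=-2$ defines the isometry $x\mapsto x+h(x,\delta)\delta$, which reduces to the transvection in $\bar\delta$.

In the first case let $e_0,\dots,e_{m-1}$ be the standard basis. The permutations of $e_1,\dots,e_{m-1}$ and the isometry $e_0\mapsto(1+i)e_0+e_1$, $e_1\mapsto e_0+(1-i)e_1$ give the stabilizer $\mathfrak S_m$ of a frame. There is one frame for $m\le3$, and there are two for $m=4$. For $m=5$ the group $\mathfrak S_5$ is maximal, of index six, in $\rO(\bar H)\cong\Sp_4(\IF_2)\cong\mathfrak S_6$. In the last two cases $\delta=e_0+e_1+e_2+e_3$ gives the missing generator.

For $H_2$ we use the matrices $\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\i&1\end{smallmatrix}\right)$ in a hyperbolic basis. In the last case $(H,\mathrm{Re}\,h)\cong E_8$. Distinct roots in the same class of $\bar H$ are orthogonal or opposite, so each class contains at most $16$ roots. The $240$ roots thus meet all $15$ non-zero classes, and the transvections generate $\Sp_4(\IF_2)$.
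\end{proof}

Let $M$ be an even indefinite lattice such that $A_M$ is a $2$-group, and let $\ell$ be its minimal number of generators. We call $M$ \emph{good} if its rank is bigger than $\ell$, or if its discriminant form has a summand $u(2)$ or $v(2)$. Here $u(2^\nu)$ and $v(2^\nu)$ are the discriminant forms of $U(2^\nu)$ and $A_2(2^\nu)$ over $\IZ_2$. By \cite[Theorem 1.14.2]{N1} a good lattice is unique in its genus, and all isometries of its discriminant form lift to it.

For a lattice $M$ with $4M^\vee\subset M$, let $W(M)=M^\vee/(M^\vee\cap\frac12M)$, with the bilinear form $4x\cdot y$ modulo $2$.

\begin{lemma}\label{glue}
Let $(X,\sigma)$ be a pair with $T=H(2)$, where $\sigma$ acts as $i$. Let $N=L_+^\perp$, and let $2^\beta$ be the order of $H^1(\langle\sigma\rangle,L)$.
\begin{itemize}
\item[(a)] There is an isometry $\varphi:W(L_-)\to\bar H$ such that
$$N^\vee=\{(u,x/2)\in L_-^\vee\oplus T^\vee:\varphi(u)=\bar x\}.$$
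\item[(b)] We have $|A_{L_+}|=|A_{L_-}|$ and $A_{L_-}\cong(\IZ/4)^m\oplus(\IZ/2)^{l-m-\beta}$. If $\beta=0$, then $A_{L_+}\cong A_{L_-}$ as groups, and $L_-=K(2)$ with $K$ integral and $A_K\cong W(L_-)$.
\item[(c)] If $L_+$ is good, then $(L_-,H,\varphi)$ determines the deformation class, and every element of $\rO(L_-)\times\rU(H)$ compatible with $\varphi$ extends to $L$.
\end{itemize}
\end{lemma}
\begin{proof}
The projections of $L$ to the spans of $N$, $L_-$ and $T$ are $N^\vee$, $L_-^\vee$ and $T^\vee=\frac12T$. Let $\lambda\in L$ have components $u\in L_-^\vee$ and $x/2\in T^\vee$. Then $4u=(1-\sigma)(1+\tau)\lambda\in L_-$. Since $(1-\sigma)\lambda=2u+x/(1+i)$ lies in $L$, we have $2u\in L_-$ if and only if $\bar x=0$. This defines the isomorphism $\varphi$. The group $N^\vee$ contains $(1+\sigma)N^\vee=(1+i)T^\vee$, so it is the whole fiber product. For a second vector $\lambda'$ we have
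\begin{equation}\label{pair}
2\lambda\cdot(1-\sigma)\lambda'=4u\cdot u'+\mathrm{Re}\bigl((1+i)h(x,x')\bigr).
\end{equation}
Reduction modulo $2$ shows that $\varphi$ is an isometry.

By (a), $L_-\oplus T$ has index $2^m$ in $N$, so $|A_{L_+}|=|A_N|=|A_{L_-}|$. We have $H^1(\langle\sigma\rangle,L)=N/(1-\sigma)N^\vee$, and $1-\sigma$ has determinant $2^{l+m}$ on $N$. Thus $|A_N|=2^{l+m-\beta}$, which together with $\dim W(L_-)=m$ gives $A_{L_-}$. If $\beta=0$, then $A_{L_-}$ needs $l$ generators, so $L_-=K(2)$. Moreover
$$A_N/2A_N=N^\vee/(2N^\vee+(1+\sigma)N^\vee)=L_-^\vee/2L_-^\vee.$$
So $A_N$ and $A_{L_-}$ have the same order and number of generators, and both are killed by $4$. Hence they are isomorphic.

Finally, $(L_-,H,\varphi)$ determines $(N,\sigma)$ by (a). If $L_+$ is good, then the primitive embedding $N\subset L$ is unique and every isometry of $N$ extends to $L$.
\end{proof}

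\begin{remark}\label{mono}
Let $P/G$ be birational to a moduli space $\cD/\Gamma$, with $G$ connected. Up to scalars, the monodromy group of the family over a dense open subset of $P$ is the stabilizer in $\Gamma$ of a component of $\cD$. If $\Gamma'\subset\Gamma$ has finite index and contains the scalars, then $\cD/\Gamma'$ is birational to $\tilde P/G$, where $\tilde P\to P$ is the cover with fiber $\Gamma/\Gamma'$.

We will twice meet an $\IF_2$-symplectic space of dimension four, with monodromy $\Sp_4(\IF_2)$, which is isomorphic as a local system to $H^1(E,\IF_2)$ for a family of genus two curves $E$. This group preserves only one non-degenerate bilinear form, so the isomorphism is an isometry. The six odd quadratic forms on the space, those of Arf invariant one, then correspond to the odd theta characteristics of $E$, that is, to its Weierstrass points.
\end{remark}

\section{$\Fix(\sigma^2)$ consists of rational curves}\label{rat}
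Let $\sigma$ be purely non-symplectic with $g=0$. By Theorem \ref{inv} this means that $d=2m$, that is, $T=H(2)$ with $H$ unimodular of signature $(1,m-1)$. We have $\beta=0$ by Lemma \ref{smith}, so $L_-=K(2)$.

\begin{pro}\label{class0}
The lattice $K$ gives a bijection between the classes with $g=0$ and the $14$ lattices in Table \ref{t4}. The moduli space is birational to $\cD/\Gamma_K$, where $\Gamma_K\subset\rU(H)$ consists of the elements whose action on $\bar H\cong A_K$ is induced by $\rO(K)$.
\end{pro}

\begin{table}[ht]
$$
\begin{array}{c|l}
m&K\\ \hline
5&A_1^5\\
4&A_1^4,\quad D_4\oplus A_1^2\\
3&A_1^3,\quad D_4\oplus A_1,\quad D_6\oplus A_1\\
2&A_1^2,\quad D_4,\quad D_6,\quad D_8,\quad E_7\oplus A_1\\
1&A_1,\quad E_7,\quad E_8\oplus A_1
\end{array}
$$
\caption{The case $g=0$, where $2k=10-l-m$ and $2a=l-m$}\label{t4}
\end{table}

\begin{proof}
The group $L_-/(1-\sigma)S$ injects into $H^1(\langle\sigma\rangle,L)=0$ by inflation. So every vector of $L_-$ has square $2(x^2-x\cdot\sigma x)$ with $x\in S$, and $K$ is even by Proposition \ref{as}. The same proposition gives $l+m\le10$ and $r>l$, so $L_+$ is good.

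We claim that $K$ is a root lattice. The lattice $U\oplus K$ embeds primitively in $L$ by \cite[Corollary 1.12.3]{N1}. It is thus the Picard lattice of a K3 surface with a non-symplectic involution acting trivially on it. The involution fixes a curve of genus $(20-l-m)/2\ge5$. It therefore preserves each fiber and each section of the fibration defined by $U$, so it is the inversion and all sections are $2$-torsion. A non-zero section would give an equation $y^2=x(x^2+f_4x+f_8)$, whose fixed curves have genus at most three. So the Mordell--Weil group is trivial, which proves the claim.

The root lattices with $A_K\cong(\IZ/2)^m$ are the sums of $A_1,D_{2\nu},E_7,E_8$. Those with $m\ge1$ and $l+m\le10$ are listed in the table. The form on $A_K$ determines the parity of $H$, hence $H$. By Lemma \ref{onto}, $\varphi$ is unique up to $\rU(H)$. Lemma \ref{glue}(c) now gives the uniqueness of the class and the group $\Gamma_K$.

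Conversely, given $K$, take $H=H_2$ if $K=D_4,D_8$ and $H$ odd otherwise, and choose an isometry $\varphi$. Let $M$ be the fiber product in Lemma \ref{glue}(a), and put $N=(1-\sigma)M$. By \eqref{pair}, $M\cdot N\subset\IZ$. Hence $N$ is even, and comparing determinants gives $M=N^\vee$. As in Lemma \ref{glue}, $A_N$ has $l<22-l-2m$ generators, so $N$ embeds primitively in $L$ by \cite[Corollary 1.12.3]{N1}. Since $\sigma$ is trivial on $A_N$, it extends by the identity on $N^\perp$. The lattice $L_-=K(2)$ has no $(-2)$-vectors, so we obtain a class.
\end{proof}

\begin{theorem}\label{g0}
The $14$ moduli spaces with $g=0$ are rational.
\end{theorem}
\begin{proof}
\emph{The cases $m\le3$.} For $m=1$ the moduli space is a point. For $m=2,3$ it is enough to prove unirationality. Since $\Gamma_K$ contains the kernel $\Gamma_0$ of $\rU(H)\to\rO(\bar H)$, it is enough to do so for $\cD/\Gamma_0$. Consider the surfaces $y^2=x^3-f(t)x$ with the automorphism $(-x,\pm iy,t)$, where $f$ has ordered roots of multiplicities $(2,2,2,1,1)$, $(3,2,2,1)$ or $(2,2,2,2)$. By \cite[Corollary 1 and Table 3]{AS} they have $g=0$ and $(m,l)=(3,3),(2,2),(2,4)$. So $K=A_1^3,A_1^2,D_4$, and all three possible lattices $H$ occur.

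In each of the $l$ fibers ${\rm I}_0^*$ the automorphism exchanges two components \cite[Proposition 4]{AS}. Their differences are $l$ orthogonal roots of $K$, each preserved up to sign by the monodromy. The monodromy thus acts on $K$ through the Weyl group, hence trivially on $A_K\cong\bar H$. So the period map lifts to $\cD/\Gamma_0$. It is dominant, because the roots of $f$ have $m-1$ moduli and a K3 surface has only countably many elliptic fibrations.

\emph{The case $K=D_4\oplus A_1^2$.} Write $H=H_2\oplus\langle-1\rangle^2$, with $\bar H_2$ corresponding to $A_{D_4}$. Then $\Gamma_K$ is the stabilizer of $\bar H_2$. Let $T'=H_2\oplus(1+i)\langle-1\rangle^2$, with the form $\mathrm{Re}\,h$. Since $H=T'+(1+i)T'^\vee$, we have $\Gamma_K=\rU(T')$.

As a $\IZ$-lattice $T'\cong U^2\oplus A_1^4$. The isometries of $A_{T'}$ are the permutations of its four standard generators, and $i$ acts as $(12)(34)$. Let $S'=U\oplus E_8\oplus A_1^4$, with the involution permuting the summands $A_1$ by $(12)(34)$. Sending each generator of $A_{S'}$ to the sum of the other three generators of $A_{T'}$ is an $\mathfrak S_4$-equivariant anti-isometry. Gluing along it gives an isometry of $L$ with $L_-=\langle-4\rangle^2$, hence a class with $g=2$. Every element of $\rU(T')$ extends to $L$ by a permutation commuting with $(12)(34)$. So the moduli space of this class is birational to $\cD/\Gamma_K$, which is rational by Theorem \ref{g23}.

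\emph{Preparation for $K=A_1^m$, $m=4,5$.} Now $H=\langle1\rangle\oplus\langle-1\rangle^{m-1}$ and $\Gamma_K$ is the stabilizer of a frame. Let $w=(1,\dots,1)\in H$, and let $T'\subset H$ be the preimage of $\bar w^\perp$, with the form $\mathrm{Re}\,h$. It is the even sublattice of $H$, and $T'^\vee=H+\IZ[i]\,w/(1+i)$. The group $A_{T'}$ has three non-zero elements. One generates $H/T'$ and has square $1$. The other two have square $1-m/2$, and $i$ exchanges them exactly when $m$ is odd.

Thus $T'$ glues equivariantly with $S'=U\oplus E_8\oplus D_4$, with trivial action, if $m=4$. It glues with $S'=U\oplus E_8\oplus A_1^2$, with the exchange of the two $A_1$, if $m=5$. All isometries of $A_{S'}$ lift equivariantly to $S'$, so we obtain a class with group $\rU(T')$. It has $(g,j)=(3,6)$ or $(4,5)$ respectively, and each of these occurs once in Tables \ref{t2} and \ref{t3}. The subgroup $\rU(H)\subset\rU(T')$ is the stabilizer of $H/T'$.

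Let $C$ be the curve of genus $g$ of a member of this auxiliary class, and let $E=C/\sigma$. The cover $C\to E$ is ramified, so $H^1(E,\IF_2)\cong(1+\sigma)H^1(C,\IF_2)$. Lemma \ref{smith}(a) gives an isomorphism compatible with monodromy
\begin{equation}\label{HE}
H^1(E,\IF_2)\cong T'/(T'\cap(1+i)T'^\vee)=\bar w^\perp/(\bar w^\perp\cap\langle\bar w\rangle).
\end{equation}

\emph{The case $K=A_1^5$.} Here $\rU(H)=\rU(T')$, and this group acts on $\bar w^\perp$ as the full group $\Sp_4(\IF_2)$. A frame defines a quadratic form on $\bar w^\perp$, namely half the number of non-zero coordinates modulo $2$. This identifies the six frames with the six odd forms. By \eqref{HE} and Remark \ref{mono}, $\cD/\Gamma_K$ parametrizes the members of the class $(g,j)=(4,5)$ together with a Weierstrass point of $E$.

In the notation of Theorem \ref{g4}, take $f_0'(0)=0$ and put $u=v/t$, $s=t^2$. Dividing the equation of $C$ by $t$, we find that $E$ is
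$$\alpha u+b(u)s+u^2(c_0+c_1u)s^2=0,\qquad\deg b\le3,$$
and the group is a torus. The Weierstrass points are the roots $u_0$ of $b(u)^2-4\alpha u^3(c_0+c_1u)$. We solve this equation for $c_0$. The torus acts diagonally on $\alpha$, $c_1$, $u_0$ and the coefficients of $b$, so the quotient is rational.

\emph{The case $K=A_1^4$.} The class $(g,j)=(3,6)$ consists of the double planes branched along $x_1x_3f_4$, with $f_4$ even in $x_3$ and $f_4(0,x_2,x_3)=x_3^4$. The branch curve has three nodes on $x_3=0$, with exceptional curves $R_1,R_2,R_3$. By Proposition \ref{as} the classes $(R_1+R_2)/2$, $(R_1+R_3)/2$, $(R_2+R_3)/2$ lie in $S'^\vee$. They have square $-1$, so they are the non-zero elements of $A_{S'}$. Hence passing from $\rU(T')$ to $\rU(H)$ amounts to marking one of these nodes. Put $x_1=1$, $x=x_2$, $z=x_3^2$, and move the marked node to $x=0$. Then $E$ is
$$z^2+(\lambda x+\mu)z+x(x^2+px+q)=0,$$
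and $\cD/\rU(H)$ is birational to $\IC^4/\IC^*$, where $\lambda,\mu,p,q$ have weights $1,3,2,4$.

The family is equisingular where $q(p^2-4q)\Delta\ne0$, with $\Delta$ the discriminant of the cubic $(\lambda x+\mu)^2-4x(x^2+px+q)$. The choice of a frame defines an \'etale double cover of this open set. We claim that it is not branched along $\Delta=0$. At a general point of this divisor $E$ acquires one node, with $z\ne0$, and the K3 surface acquires two nodes exchanged by $\sigma$. Their vanishing cycles are $\delta$ and $i\delta$ for some $\delta\in T'$. By the Picard--Lefschetz formula the local monodromy is $y\mapsto y+h(y,\delta)\delta$. It acts on $H^1(E,\IF_2)$ as a non-trivial Dehn twist, so $\bar\delta\in\bar w^\perp\setminus\{0,\bar w\}$ by \eqref{HE}. Thus $\bar\delta$ is the sum of two vectors of a frame, and the transvection preserves that frame. This proves the claim.

The cover therefore has equation $\xi^2=q$, $\xi^2=p^2-4q$ or $\xi^2=q(p^2-4q)$. We take the quotient by $\IC^*$ by setting $\lambda=1$. Each equation can be solved rationally for $q$, the last one after substituting $\xi=q\xi'$. So $\cD/\Gamma_K$ is rational.
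\end{proof}

\section{$\Fix(\sigma^2)$ consists of isolated points}\label{points}
Finally let $\sigma^*\omega=-\omega$. Then $T\cong E_8(2)$ by \cite{Mo}, so $T=H(2)$ with $H$ even and negative definite of rank $m=4$. By Proposition \ref{as} we have $l=8-n/2$ and $r=6+n/2$, with $0\le n\le8$. Put $P_l=U^2\oplus A_1^{l-4}$. The space $P_l/2P_l^\vee$ is symplectic of dimension four.

\begin{pro}\label{classs}
There is exactly one class for each $n\in\{0,2,4,6,8\}$. Its moduli space is birational to $\cD/\Gamma$, where $\cD$ is the period domain of $P_l$. If $n>0$, then $\Gamma=\rO(P_l)$. If $n=0$, then $\Gamma\subset\rO(P_8)$ is the stabilizer of an odd quadratic form on $P_8/2P_8^\vee$.
\end{pro}
\begin{proof}
Suppose that $L_+$ is good. By Lemmas \ref{onto} and \ref{glue}(c), the class is then determined by $L_-$, and $\Gamma=\rO(L_-)$.

If $n>0$, then $\beta=0$ and $A_{L_+}\cong(\IZ/4)^4\oplus(\IZ/2)^{l-4}$. For $n\ge4$ we have $r>l$. For $n=2$ the Jordan component of scale $2$ of $L_+\otimes\IZ_2$ has rank three, so it gives a summand $u(2)$ or $v(2)$. Thus $L_+$ is good. We have $L_-=K(2)$, and the form on $A_K\cong\bar H$ is alternating. So $K^\vee(2)$ is even, of signature $(2,l-2)$ and with discriminant group $(\IZ/2)^{l-4}$. For $l\le7$ the only such lattice is $P_l$ by \cite[Theorem 3.6.2]{N1}. Hence $L_-=P_l^\vee(4)$ and $\rO(L_-)=\rO(P_l)$.

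Now let $n=0$, so that $\beta=2$ and $A_{L_-}\cong(\IZ/4)^4\oplus(\IZ/2)^2$. The proof of Lemma \ref{glue}(a), applied to $-\sigma$, gives $W(L_+)\cong\bar H$. Since $|A_{L_+}|=|A_{L_-}|$, the two groups are isomorphic. As $r=6$, we get $L_+=K(2)$, where $K^\vee(2)$ is even and hyperbolic with discriminant group $(\IZ/2)^2$. By \cite[Theorem 3.6.2]{N1} this lattice is $U\oplus D_4$. Thus $K=U(2)\oplus D_4$, and $L_+$ is good, with discriminant form $v(2)\oplus u(4)\oplus v(4)$.

We show that $L_-$ has the same discriminant form. The group $S/(L_+\oplus L_-)$ is $2$-elementary of order $2^6$, so it identifies the $2$-torsion subgroups of $A_{L_+}$ and $A_{L_-}$. The quadratic form is integral on the first, hence on the second. So the component of scale $2$ for $L_-$ is $u(2)$ or $v(2)$. Next, the vectors of $T^\vee$ have integral squares, so the components $u_\pm\in L_\pm^\vee$ of any vector of $L$ satisfy $u_+^2+u_-^2\in\IZ$. The quadratic forms $2u_\pm^2$ modulo $2$ on $W(L_\pm)$ are therefore isomorphic, and the component of scale $4$ for $L_-$ is $u(4)\oplus v(4)$. Among these four forms only $v(2)$ has non-zero signature modulo $8$, and $L_-$ has signature $(2,6)$. So the component of scale $2$ is $v(2)$. Since $L_-$ is good, $L_-\cong U\oplus K(2)$.

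Let $e,f$ be the standard basis of $U$. The space $L_-/(L_-\cap2L_-^\vee)=U/2U$ has only one vector $x$ with $x^2/2$ odd, namely $e+f$. The preimage of its span is therefore preserved by $\rO(L_-)$. It equals $K_0(2)$ with $K_0=\langle1\rangle\oplus\langle-1\rangle\oplus K$. We recover $L_-$ by adding $\chi/2$, where $\chi=2e$ is a characteristic vector of $K_0$. So $\rO(L_-)$ is the stabilizer in $\rO(K_0)$ of $\chi$ modulo $2K_0$. Equivalently, it is the stabilizer of the quadratic form $y^2+y\cdot\chi$ modulo $2$ on $A_{K_0}$. This is the discriminant form of $K$, which is odd. By \cite[Theorem 3.6.2]{N1} we have $K_0^\vee(2)\cong P_8$, and then $A_{K_0}=P_8/2P_8^\vee$.

It remains to prove existence. The case $n=0$ occurs by \cite[Example 1.2]{AS}. If $n<8$, the lattice $L_-$ found above contains a $(-2)$-vector. Composing $\sigma$ with the reflection in this vector leaves $T$ unchanged, keeps $L_+$ hyperbolic and lowers $l$ by one. This gives a class with $n+2$ fixed points.
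\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{inv}, $\cD/\rO(P_l)$ is birational to the moduli space of K3 surfaces with a non-symplectic involution whose anti-invariant lattice is $P_l$. These have $g=2$ and $j=13-l\geq5$. They are given by equation \eqref{sq}, uniquely up to a connected triangular group. For $l\le7$, Lemma \ref{sextic} forces $e=10-l$. The coefficients $(\alpha,b_3,c_{6-e})$ vary in a linear space, so Lemma \ref{crit}(i) gives rationality. These four cases are also part of Ma's theorem \cite{Ma}.

Let $l=8$. Every non-zero class of $P_8/2P_8^\vee=U^2/2U^2$ contains a $(-2)$-vector: either one of $U^2$, or the sum of an isotropic vector of $U^2$ and a root of $A_1$. The reflections in these vectors preserve the components of $\cD$. So the monodromy on $P_8/2P_8^\vee\cong H^1(C,\IF_2)$ is $\Sp_4(\IF_2)$, and it fixes no Weierstrass point. This excludes the exceptional case of Lemma \ref{sextic}, where $x_1=0$ is a Weierstrass point. Hence $e=2$.

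By Proposition \ref{classs} and Remark \ref{mono}, our moduli space parametrizes the equations \eqref{sq} together with a root of $b_3^2+x_1^2c_4$. A unique shift of $x_2$ moves this root to $x_2=0$, and then $c_4(1,0)=-b_3(1,0)^2$. The remaining group is a torus acting diagonally on the other coefficients, so the quotient is rational. In all cases the dimension is $l-2=6-n/2$.
\end{proof}

\end{document}
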